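\documentclass[10pt]{amsart}
\title{A uniform Zsigmondy theorem for critical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\hf}{\hat{h}_f}
\newcommand{\hcrit}{\hat{h}_{\mathrm{crit}}}
\newcommand{\hAr}{h_{\mathrm{Ar}}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Ingram and Silverman asked for uniform bounds on the number of terms in a dynamical sequence that have no primitive prime divisor. For critical orbits, such bounds were known along certain one-parameter families of polynomials. Using a coordinate-free notion of primitive divisor, which is the usual one at primes of good reduction, we prove a bound for the fastest-growing critical orbit of any rational function that is not post-critically finite. It depends only on the degrees of the function and of the number field.
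\end{abstract}
\maketitle

A prime is a \emph{primitive divisor} of a term in a sequence if it divides that term and no earlier one. The classical theorems on primitive divisors are uniform in the sequence. For coprime $a>b>0$, the integer $a^n-b^n$ has a primitive divisor once $n>6$~\cite{zsig}, and so does the $n$th term of any Lucas sequence once $n>30$~\cite{bhv}.

For the dynamical analogue, let $K$ be a number field, let $f(z)\in K(z)$ have degree $d\geq 2$, and let $P\in\PP^1(K)$ be a \emph{wandering} point, that is, one with infinite orbit. A prime $\pp$ of good reduction is a primitive divisor of the $n$th term of the sequence $f^n(P)-P$ when $P$ has exact period $n$ modulo $\pp$. Ingram and Silverman~\cite{is} conjectured that the \emph{Zsigmondy set}, consisting of the indices with no primitive divisor, is finite. They also posed the problem of bounding dynamical Zsigmondy sets uniformly~\cite[Remark~3]{is}. Assuming the $abc$ Conjecture, Gratton, Nguyen, and Tucker~\cite{gnt} proved finiteness, and Looper~\cite{looper} obtained uniform bounds for certain families of polynomials.

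Unconditional work on uniformity has centered on the case in which $P$ is a critical point. Following Rice~\cite{rice} and Doerksen and Haensch~\cite{dh}, Krieger~\cite{krieger} showed that an infinite critical orbit of $z^d+t$, with $t\in\QQ$, has a Zsigmondy set of at most 23 elements. She also noted that her argument can be tightened to leave at most one element $n\geq 7$, and adapted to number fields. Ren~\cite{ren} gave a bound independent of $t\in\QQ$ for $g(z)+t$, where $g\in\QQ[z]$ is a fixed polynomial with a rational critical point. Both proofs rest on Diophantine approximation, and each treats a curve in the $(2d-2)$-dimensional moduli space $\M_d$ of rational functions. For estimates depending on the individual polynomial, see~\cite{gaoji}. Here we give a bound that holds across all of $\M_d$.

We must first say what a primitive divisor is at a prime of bad reduction. Divisibility of numerators will not do, because it depends on the coordinate. For instance, conjugating $z^2+1$ by a dilation multiplies its critical orbit by any integer we please, and so destroys the primitive divisors of as many terms as we please. Let $c\in\PP^1(K)$ be a critical point of $f$, let $v$ be a place of $K$, and let $\CC_v$ be the completion of an algebraic closure of $K_v$. We say that $v$ is \emph{primitive of order $n$} for $(f,c)$ if some open disk $U\subseteq\PP^1(\CC_v)$ contains both $c$ and an attracting periodic point $\xi$ of exact period $n$, and
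\[\lim_{k\to\infty}f^{kn}(z)=\xi\qquad\text{for all }z\in U.\]
This notion has three basic properties:
\begin{enumerate}
\item[A.] it is unaffected by a change of coordinates or an extension of $K$,
\item[B.] each place is primitive of at most one order, and
\item[C.] a prime $\pp$ of good reduction is primitive of order $n$ if and only if $c$ has exact period $n$ modulo $\pp$.
\end{enumerate}
The first is clear, the second holds because the orbit of $c$ can converge to only one cycle, and the third is Lemma~\ref{lem:good} below. We set
\[\Zs(f,c)=\{n\geq 1:\text{no finite place of $K$ is primitive of order $n$ for }(f,c)\}.\]

Let $\hf$ be the canonical height of $f$, and call a critical point \emph{dominant} if no other critical point has larger canonical height. A dominant critical point is wandering unless $f$ is post-critically finite (PCF), and it becomes rational after an extension of degree at most $2d-2$. Throughout, $D=[K:\QQ]$, and $r_K\leq D$ is the number of archimedean places of $K$.

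\begin{theorem}\label{th:main}
For each $d\geq 2$ there is a constant $C$ with the following property. Let $K$ be a number field, let $f(z)\in K(z)$ be a rational function of degree $d$ that is not PCF, and let $c\in\PP^1(K)$ be a dominant critical point. Then at most $r_K$ elements of $\Zs(f,c)$ exceed $CD\log 2D$, and in particular
\[\#\Zs(f,c)\leq CD\log 2D+r_K.\]
If $\hf(c)\geq 1$, then at most $r_K$ elements of $\Zs(f,c)$ exceed $C$.
\end{theorem}

Over $\QQ$, then, at most one index beyond a threshold depending only on $d$ lacks a primitive divisor. Some dependence on $D$ is necessary, as we show in Remark~\ref{rm:degree}. By properties B and C, restricting to primes of good reduction costs at most one index for each prime discarded.

\begin{corollary}\label{cor:good}
In the setting of Theorem~\ref{th:main}, suppose that $f$ has bad reduction at $s$ primes of $K$. Then all but at most $CD\log 2D+r_K+s$ positive integers occur as the exact period of $c$ modulo a prime of good reduction.
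\end{corollary}

Here is an outline of the argument, which uses no Diophantine approximation. Let $\delta_v(n)$ be minus the logarithm of the $v$-adic distance from $f^n(c)$ to $c$. The sum of these quantities over all places is about $d^n\hf(c)$, and the difficulty is to control the archimedean places and the arbitrarily many places of bad reduction. We do not try to rule out very close returns at those places. Instead we observe that a very close return of a critical point creates an attracting cycle, whose period divides $n$. If the period is $n$, then the place is primitive of order $n$. If it is $m<n$, then the return was already almost as close at time $m$. So at a place that is not primitive of order $n$, we have an estimate of the shape
\[\delta_v(n)\leq\sum_{m\mid n,\ m<n}\delta_v(m)+O(n\log L_v),\]
with $L_v$ a Lipschitz constant for $f$. The sum of the $\log L_v$ is controlled by the Weil height $h(f)$ of the coefficients of $f$ in $\PP^{2d+1}$, however many bad places there are. This gives the next theorem, which applies to every wandering critical point.

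\begin{theorem}\label{th:threshold}
There is an effective constant $\kappa$, depending only on $d$, such that if $c\in\PP^1(K)$ is a critical point of $f(z)\in K(z)$ and
\[d^n\hf(c)>n\big(20d\,h(f)+\kappa\big),\]
then some place of $K$, finite or infinite, is primitive of order $n$ for $(f,c)$.
\end{theorem}

By property B, the infinite places account for at most $r_K$ values of $n$. To make the threshold independent of $f$, we use Ingram's theorem that the critical height is commensurate to a height on $\M_d$~\cite{ingram}, together with a uniform version of Baker's lower bound for canonical heights~\cite{baker1}.

The constant in Theorem~\ref{th:main} is inexplicit because those in~\cite{ingram} are. In two cases we can give a numerical threshold, and for polynomials it is independent even of $d$.

\begin{theorem}\label{th:explicit}
Let $c\in\PP^1(K)$ be a dominant critical point of $f(z)\in K(z)$.
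\begin{enumerate}
\item If $f$ is a polynomial of degree $d\geq 2$, and $\hf(c)$ exceeds an effective constant depending only on $d$, then $\Zs(f,c)$ has at most $r_K$ elements $n\geq 9$.
\item If $f$ is a quadratic map conjugate to $(z^2+az)/(bz+1)$, with $h([1:a:b])\geq 50$, then $\Zs(f,c)$ has at most $r_K$ elements $n\geq 23$.
\end{enumerate}
\end{theorem}

Along a one-parameter family, the critical point need not be dominant. The second part of the following corollary extends Ren's theorem to all number fields, with primitive divisors in the classical sense.

\begin{corollary}\label{cor:families}
Let $f_t$ be a family of rational functions of degree $d\geq 2$, parametrized by a curve over $\Qbar$, and let $c_t$ be a marked critical point whose canonical height on the generic fibre is positive. Then
\[\#\Zs(f_t,c_t)\ll D\log 2D\]
whenever $f_t$ and $c_t$ are defined over $K$ and $c_t$ is wandering, with an implied constant depending only on the family.

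Moreover, suppose that $f_t(z)=g(z)+t$ for a fixed polynomial $g$, and that $c_t=c$ is a finite critical point of $g$. Then a bound of the same form holds for the number of $n$ such that the numerator of $f_t^n(c)-c$ has no primitive prime divisor.
\end{corollary}

The hypothesis on the generic fibre holds whenever the family is not isotrivial and the marked point is not persistently preperiodic~\cite{baker2}.

Three things remain open. We say nothing about the conjecture of Ingram and Silverman for points that are not critical. For a critical point that is not dominant, the threshold in Theorem~\ref{th:threshold} would be uniform given the dynamical analogue of Lang's height conjecture~\cite[\S4.11]{ads}, but we cannot show this unconditionally. Finally, we bound the number of large elements of $\Zs(f,c)$ and not their size. The proof does identify them: each is the period of a complex attracting cycle that attracts $c$ under some embedding of $K$. For $z^2+t$, this link with attracting cycles appears in~\cite[Theorem~1.4]{krieger}.

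Section~\ref{sec:local} contains the estimates at a single place, and in Section~\ref{sec:global} we add them up to prove Theorem~\ref{th:threshold}. Theorem~\ref{th:main} and Corollary~\ref{cor:families} are proved in Section~\ref{sec:uniform}, and Theorem~\ref{th:explicit} in Section~\ref{sec:explicit}.


\section{Close returns of a critical point}\label{sec:local}

In this section we fix a place $v$ and work over $\CC_v$. We put $\tau=2$ if $v$ is archimedean and $\tau=1$ otherwise. Let $\|\cdot\|$ be the Euclidean norm on $\CC_v^2$ in the first case, and the maximum norm in the second. If $P,Q\in\PP^1(\CC_v)$ have homogeneous coordinates $x=(x_1,x_2)$ and $y=(y_1,y_2)$, their chordal distance is
\[\rho(P,Q)=\frac{|x\wedge y|}{\|x\|\,\|y\|}\leq 1,\qquad\text{where }x\wedge y=x_1y_2-x_2y_1.\]
This is a metric, and an ultrametric when $v$ is finite. The M\"obius transformations preserving $\rho$ act transitively on $\PP^1(\CC_v)$. We write $B(r)=\{z\in\CC_v:|z|<r\}$, and by an \emph{open disk} we mean the image of some $B(r)$ under a M\"obius transformation.

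Let $F=(F_1,F_2)$ be a pair of forms of degree $d$ lifting $f$. Set
\[\mu^+=\sup_{\|x\|=1}\|F(x)\|,\qquad \mu^-=\inf_{\|x\|=1}\|F(x)\|,\qquad R=\mu^+/\mu^-\geq 1.\]
Since $F_1$ and $F_2$ have no common zero, $\mu^-$ is positive (see the proof of Lemma~\ref{lem:delta}). The ratio $R$ is independent of the lift, and $R=1$ when $f$ has good reduction. Finally, let
\[L=\begin{cases}2dR&\text{if $v$ is archimedean,}\\ R&\text{otherwise.}\end{cases}\]
Estimates like the following are standard (compare~\cite[\S2.4]{ads}), but we will need this particular constant.

\begin{lemma}\label{lem:lip}
For all $P,Q\in\PP^1(\CC_v)$, we have $\rho(f(P),f(Q))\leq L\rho(P,Q)$.
\end{lemma}

\begin{proof}
If $x$ and $y$ are lifts of $P$ and $Q$ of norm 1, then
\begin{equation}\label{eq:wedge}
\rho(f(P),f(Q))=\frac{|F(x)\wedge(F(y)-F(x))|}{\|F(x)\|\,\|F(y)\|}\leq\frac{\|F(y)-F(x)\|}{\mu^-}.
\end{equation}
When $v$ is finite, we may choose the lifts so that $\|x-y\|=\rho(P,Q)$. The coefficients of $F$ have absolute value at most $\mu^+$, since the residue field is infinite. Hence $\|F(y)-F(x)\|\leq\mu^+\rho(P,Q)$.

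When $v$ is archimedean, we may choose the lifts so that $y=x\cos\theta+u\sin\theta$, where $u$ is a unit vector orthogonal to $x$ and $0\leq\theta\leq\pi/2$. Then $\rho(P,Q)=\sin\theta$. The function $F(x\cos t+u\sin t)$ is a trigonometric polynomial in $t$ of degree at most $d$, bounded in norm by $\mu^+$. Bernstein's inequality gives
\[\|F(y)-F(x)\|\leq d\mu^+\theta\leq 2d\mu^+\rho(P,Q).\]
In both cases the claim follows from~\eqref{eq:wedge}.
\end{proof}

For the rest of the section, $c$ is a wandering critical point of $f$. Over $\CC$, the idea behind the next lemma is Przytycki's~\cite{przytycki}, who used it to show that a critical point in the Julia set cannot return to itself more than exponentially closely.

\begin{lemma}\label{lem:capture}
Let $n\geq 1$, and suppose that $\epsilon=\rho(f^n(c),c)$ satisfies $\epsilon<\tau^{-8}L^{-2n}$. Then there is an open disk $U$ containing $c$, and an attracting fixed point $\xi\in U$ of $f^n$, such that $f^{kn}\to\xi$ on $U$ and
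\[\rho(\xi,c)\leq\tau\epsilon.\]
\end{lemma}

In both cases of the proof we conjugate by an isometry to arrange that $c=0$. We write $g=f^n$, which is $L^n$-Lipschitz and has a critical point at $0$.

\begin{proof}[Proof of Lemma~\ref{lem:capture} for $v$ archimedean]
Let $r=1/(2L^n)$ and $u=r^2/8$, so that the hypothesis reads $\epsilon<u/8$. For $|z|<r$ we have
\[\rho(g(z),0)\leq L^n|z|+\epsilon<\frac{1}{\sqrt{2}},\]
and hence $|g(z)|<1$. The function $g(z)-g(0)$ is therefore holomorphic and bounded by 2 on $B(r)$, with a zero of order at least 2 at the origin. By the Schwarz Lemma,
\[|g(z)-g(0)|\leq\frac{2|z|^2}{r^2}\leq\frac{|z|}{4}\qquad\text{for }|z|\leq u.\]
Also $|g(0)|=\epsilon/\sqrt{1-\epsilon^2}\leq 3\epsilon/2<u/4$. So $g$ maps $U=B(u)$ into $B(u/2)$, and it follows that $g$ has an attracting fixed point $\xi\in U$ to which every orbit in $U$ converges. Finally, $|\xi|\leq|g(0)|+|\xi|/4$, which gives $\rho(\xi,0)\leq|\xi|\leq 2\epsilon$.
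\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:capture} for $v$ non-archimedean]
Let $r=L^{-n}\leq 1$, so that $|g(0)|=\epsilon<r^2$. For $|z|<r$ we have $\rho(g(z),0)<1$, and so $g$ maps $B(r)$ into $B(1)$. On $B(r)$ we thus have an expansion
\[g(z)=g(0)+\sum_{k\geq 2}a_kz^k,\qquad |a_k|\leq r^{-k}.\]
Let $\epsilon\leq u<r^2$. For $|z|,|w|\leq u$,
\[|g(z)-g(w)|\leq\max_{k\geq 2}\left(r^{-k}u^{k-1}\right)|z-w|=\frac{u}{r^2}|z-w|.\]
Hence $g$ maps the closed disk of radius $u$ to itself, and is a contraction there. Taking $u=\epsilon$ produces an attracting fixed point $\xi$ with $|\xi|\leq\epsilon$. Letting $u$ increase to $r^2$ shows that $\xi$ attracts all of $U=B(r^2)$.
\end{proof}

We can now verify property C.

\begin{lemma}\label{lem:good}
Suppose that $v$ is finite and that $f$ has good reduction at $v$. Then $v$ is primitive of order $n$ if and only if the reduction of $c$ has exact period $n$.
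\end{lemma}

\begin{proof}
Here $L=1$. If the reduction of $c$ has exact period $n$, then Lemma~\ref{lem:capture} applies, and the point $\xi$ has the same reduction as $c$. The period of $\xi$ is then both a divisor and a multiple of $n$, so $v$ is primitive of order $n$.

Conversely, let $v$ be primitive of order $n$, with disk $U$ and periodic point $\xi$. An open disk either lies in one residue class or contains all residue classes but at most one. The reduction of $f$ has degree $d\geq 2$, and so has infinitely many periodic points. In the second case, then, $U$ would contain a periodic residue class other than that of $\xi$, and points in such a class cannot converge to $\xi$ under $f^n$. So $U$ lies in one residue class, and the reduction of $c$ is periodic, say of exact period $m$. By the first paragraph $v$ is primitive of order $m$, and property B gives $m=n$.
\end{proof}

Now set
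\[\delta(n)=-\log\rho(f^n(c),c)\geq 0.\]
At a prime of good reduction, the next lemma is a form of the rigid divisibility used in~\cite{rice,dh,krieger}. What matters here is that it holds at every place, with an error linear in $n$.

\begin{lemma}\label{lem:key}
If $v$ is not primitive of order $n$ for $(f,c)$, then
\begin{equation}\label{eq:key}
\delta(n)\leq\sum_{m\mid n,\ m<n}\delta(m)+2n\log L+8\log\tau.
\end{equation}
\end{lemma}

\begin{proof}
Every term on the right is non-negative, so we may assume that $\delta(n)>2n\log L+8\log\tau$. Let $\xi$ be the point given by Lemma~\ref{lem:capture}. Its exact period $m$ divides $n$, and $m\neq n$ by hypothesis. Since $f^m(\xi)=\xi$,
\[\rho(f^m(c),c)\leq\tau\max\big\{\rho(f^m(c),f^m(\xi)),\rho(\xi,c)\big\}\leq\tau L^m\rho(\xi,c)\leq\tau^2L^m\rho(f^n(c),c).\]
Thus $\delta(n)\leq\delta(m)+m\log L+2\log\tau$, which implies~\eqref{eq:key}.
\end{proof}


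\section{Summing over the places}\label{sec:global}

We return to a number field $K$ and a rational function $f(z)\in K(z)$, with a lift $F$ defined over $K$. The quantities of Section~\ref{sec:local} now carry a subscript $v$. Each $|\cdot|_v$ extends a standard absolute value on $\QQ$, and has weight $n_v=[K_v:\QQ_v]/D$. The product formula holds with these weights, and the archimedean weights sum to 1.

It is convenient to use the height
\[\hAr(P)=\sum_vn_v\log\|x\|_v\geq 0,\]
where $x$ is a lift of $P$. It differs from the usual Weil height by a bounded amount, so $\hf(P)=\lim_k d^{-k}\hAr(f^k(P))$. For $P\neq Q$, the product formula gives
\begin{equation}\label{eq:distancesum}
-\sum_vn_v\log\rho_v(P,Q)=\hAr(P)+\hAr(Q).
\end{equation}
All of our error terms will be expressed through
\[\Delta(f)=\sum_vn_v\log R_v\geq 0,\]
which is unchanged when $K$ is enlarged.

\begin{lemma}\label{lem:delta}
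We have $\Delta(f)\leq 2d\,h(f)+O_d(1)$, with an effective implied constant. Moreover, for all $P\in\PP^1(\Qbar)$,
\[|\hAr(P)-\hf(P)|\leq\frac{\Delta(f)}{d-1}.\]
\end{lemma}

\begin{proof}
Let $|F|_v$ be the largest absolute value of a coefficient of $F$. For $i=1,2$ there is an identity
\[G_{i1}F_1+G_{i2}F_2=\Res(F)\,x_i^{2d-1},\]
in which the $G_{ij}$ are forms of degree $d-1$, whose coefficients are universal integral forms of degree $2d-1$ in those of $F$~\cite[Proposition~2.13]{ads}. Hence
\[\mu_v^+\leq\gamma_v|F|_v\qquad\text{and}\qquad\mu_v^-\geq\gamma_v^{-1}|\Res(F)|_v|F|_v^{1-2d},\]
where $\gamma_v=1$ at finite places and $\gamma_v$ depends only on $d$ at infinite places. The first claim follows on summing, since the resultant drops out by the product formula.

For the second claim, note that for every $P$,
\[\sum_vn_v\log\mu_v^-\leq\hAr(f(P))-d\hAr(P)\leq\sum_vn_v\log\mu_v^+.\]
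The outer terms differ by $\Delta(f)$. The middle term is non-negative at $P=\infty$, where $\hAr(P)=0$, and it is non-positive at any fixed point of $f$. The interval therefore contains $0$, and so $|\hAr(f(P))-d\hAr(P)|\leq\Delta(f)$ for all $P$. A telescoping sum finishes the proof.
\end{proof}

\begin{lemma}\label{lem:threshold}
Let $c\in\PP^1(K)$ be a critical point of $f$, and suppose that
\begin{equation}\label{eq:threshold}
d^n\hf(c)>10n\big(\Delta(f)+\log 4d\big).
\end{equation}
Then some place of $K$ is primitive of order $n$ for $(f,c)$. Consequently, at most $r_K$ elements of $\Zs(f,c)$ satisfy~\eqref{eq:threshold}.
\end{lemma}

\begin{proof}
The hypothesis forces $c$ to be wandering. Write $\Delta=\Delta(f)$. By~\eqref{eq:distancesum} and Lemma~\ref{lem:delta}, for every $m\geq 1$ we have
\[\Big|\sum_vn_v\delta_v(m)-(d^m+1)\hf(c)\Big|\leq 2\Delta.\]
Also $\sum_vn_v\log L_v=\Delta+\log 2d$. If no place is primitive of order $n$, then we may sum~\eqref{eq:key} over all places, and we obtain
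\[(d^n+1)\hf(c)-2\Delta\leq\sum_{1\leq m\leq n/2}\big((d^m+1)\hf(c)+2\Delta\big)+2n(\Delta+\log 2d)+8\log 2.\]
Induction on $k$ shows that $\sum_{m=1}^k(d^m+1)\leq\frac12d^{2k}+1$ for all $k\geq 0$. Taking $k=\lfloor n/2\rfloor$, we find that
\[d^n\hf(c)\leq(6n+4)\Delta+4n\log 2d+16\log 2\leq 10n(\Delta+\log 4d),\]
contrary to~\eqref{eq:threshold}. This proves the first claim.

If $n\in\Zs(f,c)$ satisfies~\eqref{eq:threshold}, the place just found must be archimedean. By property B, different values of $n$ require different places.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
Insert the bound on $\Delta(f)$ from Lemma~\ref{lem:delta} into Lemma~\ref{lem:threshold}.
\end{proof}


\section{Uniformity over moduli space}\label{sec:uniform}

To make~\eqref{eq:threshold} uniform, we must bound the ratio $(h(f)+1)/\hf(c)$ from above, in a suitable coordinate. The ratio could be large because $\hf(c)$ is close to zero, or because $h(f)$ is much larger than $\hf(c)$. We treat these possibilities in turn.

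\subsection{Points of small height}

For a single function $f$, the following lemma is due to Baker~\cite{baker1}. We follow his determinant argument, and check that the constant can be chosen uniformly.

\begin{lemma}\label{lem:small}
Given $d\geq 2$ and $H\geq 0$, there is a constant $C_1$ such that
\[\hf(P)\geq\exp(-C_1D\log 2D)\]
for every $f(z)\in K(z)$ of degree $d$ with $\Delta(f)\leq H$, and every wandering $P\in\PP^1(K)$.
\end{lemma}

\begin{proof}
The terms of $\Delta(f)$ are non-negative, so there is an archimedean place $w$ with $R_w\leq e^H$. Note that $n_w\geq 1/D$. Let $\theta=1/(2e^{2H+1})$, and let $N=d^k$ with $k\geq 1$. Suppose that $P_1,\ldots,P_N\in\PP^1(K)$ are distinct points with
\begin{equation}\label{eq:cluster}
\hf(P_i)\leq\frac{1}{4D}\qquad\text{and}\qquad\rho_w(P_i,P_j)\leq\theta
\end{equation}
for all $i$ and $j$. We will show that $N\ll_H D\log 2D$.

Write $F^{(j)}=(F_1^{(j)},F_2^{(j)})$ for the $j$th iterate of $F$. For $\mathbf{a}\in\{0,\ldots,d-1\}^k$, put
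\[G_{\mathbf{a}}=\prod_{j=0}^{k-1}\big(F_1^{(j)}\big)^{a_j}\big(F_2^{(j)}\big)^{d-1-a_j}.\]
We claim that these $N$ forms are a basis for the forms of degree $N-1$. This is clear for $k=1$. By induction on $k$, they have the same span as the products $AF_1^iF_2^{N/d-1-i}$, with $\deg A=d-1$ and $0\leq i<N/d$. In a relation $\sum_iA_iF_1^iF_2^{N/d-1-i}=0$, the first non-zero $A_i$ would be divisible by $F_1$, which its degree forbids. So the span has dimension $N$, as claimed.

Choose lifts $y_i\in K^2$ of the $P_i$, and let $E$ be the determinant of the matrix of coefficients of the $G_{\mathbf{a}}$. By Vandermonde's identity,
\begin{equation}\label{eq:vandermonde}
W:=\det\big(G_{\mathbf{a}}(y_i)\big)=\pm E\prod_{i<j}y_i\wedge y_j\neq 0.
\end{equation}
For each place $v$, set
\[T_v(y)=\prod_{j=0}^{k-1}\|F^{(j)}(y)\|_v^{d-1}\qquad\text{and}\qquad\omega_v=\frac{|W|_v}{\prod_iT_v(y_i)}.\]
The product formula, Lemma~\ref{lem:delta}, and~\eqref{eq:cluster} give
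\begin{equation}\label{eq:omegalower}
\sum_vn_v\log\omega_v=-(d-1)\sum_{i=1}^N\sum_{j=0}^{k-1}\hAr(f^j(P_i))\geq-N\left(\frac{N-1}{4D}+kH\right).
\end{equation}

In the other direction, $|G_{\mathbf{a}}(y)|_v\leq T_v(y)$. So $\omega_v\leq 1$ at finite places, and $\omega_v\leq N^{N/2}$ at infinite places by Hadamard's inequality. We can do better at $w$. The number $\omega_w$ is unchanged when $F$ or any $y_i$ is multiplied by a non-zero complex scalar, so in computing it we may assume that $\mu_w^-=1$ and $\|y_i\|_w=1$. Then $T_w(y_i)\geq 1$. Also $|G_{\mathbf{a}}(y)|_w\leq(R_w\|y\|_w)^{N-1}$ for all $y\in\CC^2$, so by Cauchy's estimates the coefficients of $G_{\mathbf{a}}$ have absolute value at most $(\sqrt{2}R_w)^{N-1}$. Applying Hadamard's inequality to $E$ in~\eqref{eq:vandermonde}, we get
\[\omega_w\leq N^{N/2}\big(2R_w^2\theta\big)^{N(N-1)/2}\leq N^{N/2}e^{-N(N-1)/2}.\]
Therefore
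\[\sum_vn_v\log\omega_v\leq\frac{N}{2}\log N-\frac{N(N-1)}{2D}.\]
Comparing this with~\eqref{eq:omegalower}, and using $k\leq 2\log N$, we find that
\[\frac{N-1}{4D}\leq\left(\frac12+2H\right)\log N.\]
Hence $N\ll_HD\log 2D$.

The sphere $\PP^1(\CC)$ is covered by $O(\theta^{-2})$ sets of diameter at most $\theta$. It follows that the number $J$ of points in $\PP^1(K)$ of canonical height at most $1/(4D)$ satisfies $J\ll_{d,H}D\log 2D$. If $P$ is wandering, then $P,f(P),\ldots,f^J(P)$ are distinct, and so $d^J\hf(P)>1/(4D)$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:reduction}
Given $d\geq 2$ and $A\geq 0$, there is a constant $C$ such that the conclusions of Theorem~\ref{th:main} hold for every $f(z)\in K(z)$ of degree $d$, and every wandering critical point $c\in\PP^1(K)$, satisfying
\begin{equation}\label{eq:comparable}
h(f)\leq A\big(\hf(c)+1\big).
\end{equation}
\end{lemma}

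\begin{proof}
By Lemma~\ref{lem:delta}, there is an $A'$ depending only on $d$ and $A$ with
\[\Delta(f)+\log 4d\leq A'\max\{\hf(c),1\}.\]
If $\hf(c)\geq 1$, then~\eqref{eq:threshold} holds as soon as $d^n>10A'n$. If $\hf(c)<1$, then $\Delta(f)\leq A'$, and Lemma~\ref{lem:small} shows that~\eqref{eq:threshold} holds as soon as
\[d^n>10A'n\exp(C_1D\log 2D).\]
For a suitable $C$, these conditions are met for all $n>C$ and all $n>CD\log 2D$, respectively. After enlarging $C$, the second range also suffices in the first case. Now apply Lemma~\ref{lem:threshold}.
\end{proof}

\subsection{Dominant critical points}

The \emph{critical height} $\hcrit(f)$ is the sum of $\hf$ over the $2d-2$ critical points of $f$, counted with multiplicity. Fix an ample Weil height $h_{\M_d}$ on $\M_d$. We need two known results, in each of which the positive constants depend only on $d$ and this choice of height. The first is Ingram's theorem~\cite[Theorem~1]{ingram} that
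\begin{equation}\label{eq:ingram}
h_{\M_d}(f)\leq A_1\hcrit(f)+A_2
\end{equation}
for every $f(z)\in\Qbar(z)$ of degree $d$ that is not a Latt\`es map. The second, due to Silverman~\cite[p.~103]{barbados}, is that every $f(z)\in\Qbar(z)$ of degree $d$ is conjugate over $\Qbar$ to some $g$ with
\begin{equation}\label{eq:silverman}
h(g)\leq A_3h_{\M_d}(f)+A_4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $c$ is wandering, the points $c$, $f(c)$, and $f^2(c)$ are distinct. They are $K$-rational, so by property A we may conjugate over $K$ and assume that they are $\infty$, $0$, and $1$. By Lemma~\ref{lem:reduction}, it is enough to prove~\eqref{eq:comparable} in this coordinate, with $A$ depending only on $d$. All implied constants below depend only on $d$.

Latt\`es maps are PCF, so~\eqref{eq:ingram} applies to $f$. As $c$ is dominant, we have $\hcrit(f)\leq(2d-2)\hf(c)$. By~\eqref{eq:silverman}, then, $f$ has a conjugate $g$ over $\Qbar$ with
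\[h(g)\ll\hf(c)+1.\]
Let $c'$ be the critical point of $g$ corresponding to $c$, so that $\hat{h}_g(c')=\hf(c)$. For $j=0,1,2$, Lemma~\ref{lem:delta} gives
\[\hAr(g^j(c'))\leq d^j\hf(c)+\Delta(g)\ll\hf(c)+1.\]
Now $f=\psi\circ g\circ\psi^{-1}$, where $\psi$ is the M\"obius transformation sending $c',g(c'),g^2(c')$ to $\infty,0,1$. The entries of a matrix for $\psi$ are fixed multilinear forms in the homogeneous coordinates of these three points. The coefficients of $f$ are, in turn, fixed bihomogeneous forms in those entries and the coefficients of $g$. Therefore
\[h(f)\ll h(g)+\sum_{j=0}^2\hAr(g^j(c'))+1\ll\hf(c)+1,\]
as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Let $h_X\geq 0$ be an ample Weil height on the parameter curve. Then $h(f_t)\ll h_X(t)+1$. By Call and Silverman~\cite[Theorem~4.1]{callsilv}, the ratio $\hat{h}_{f_t}(c_t)/h_X(t)$ tends to a positive multiple of the canonical height on the generic fibre as $h_X(t)\to\infty$. So $h_X(t)\ll\hat{h}_{f_t}(c_t)+1$, and~\eqref{eq:comparable} holds with $A$ depending only on the family. The first claim now follows from Lemma~\ref{lem:reduction}.

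For $f_t=g+t$, the polynomial $f_t^n(c)$ has degree $d^{n-1}$ in $t$, so the first claim applies. Choose a finite set $S$ of rational primes, depending only on $g$, away from which $c$ and the coefficients of $g$ are integral and the leading coefficient of $g$ is a unit. Let $\pp$ be a prime of $K$, not above $S$, that is primitive of order $n\geq 2$. If $|t|_\pp>1$, then $|f_t^k(c)|_\pp=|t|_\pp^{d^{k-1}}$ for all $k\geq 1$. The orbit of $c$ would then converge to the fixed point $\infty$, which is impossible for $n\geq 2$. So $t$ is integral at $\pp$, and $f_t$ has good reduction there. By Lemma~\ref{lem:good}, $\pp$ divides the numerator of $f_t^n(c)-c$ and no earlier numerator. The primes above $S$ account for at most $D\cdot\#S$ values of $n$, by property B.
\end{proof}

\begin{remark}\label{rm:degree}
No bound on $\#\Zs(f,c)$ can be independent of $D$. Let $f_t(z)=z^2+t$, and fix $k\geq 1$. The polynomial
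\[(t-3)\prod_{n=1}^kf_t^n(0)-1\]
is monic of degree $2^k$ with integer coefficients, and it has a real root $t>3$. For this $t$, the point $0$ is wandering and dominant, $f_t$ has good reduction everywhere, and $f_t^n(0)$ is a unit for $1\leq n\leq k$. So $\#\Zs(f_t,0)\geq k$ over a field of degree at most $2^k$.
\end{remark}


\section{Polynomials and quadratic maps}\label{sec:explicit}

For Theorem~\ref{th:explicit} we bound $\Delta(f)$ directly in a normal form, and apply Lemma~\ref{lem:threshold}. Reaching the normal form may require an extension of $K$. This does no harm, since by property A a primitive place of the extension lies over a primitive place of $K$ of the same order. It therefore suffices to verify~\eqref{eq:threshold} for the normal form and all $n$ in the stated range.

\subsection{Polynomials}

The next lemma is a variant of the comparison between coefficients and critical escape rates in~\cite{pcfpoly}.

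\begin{lemma}\label{lem:poly}
Let $f$ be a monic polynomial of degree $d$ with $f(0)=0$, and let $c$ be a dominant critical point. Then
\[\Delta(f)\leq 2d(d-1)\hf(c)+O_d(1),\]
with an effective implied constant.
\end{lemma}

\begin{proof}
Enlarge $K$ so that it contains the roots $c_1,\ldots,c_{d-1}$ of $f'$, and let
\[X_v=\max\{1,|c_1|_v,\ldots,|c_{d-1}|_v\}.\]
Below, the constants $\beta_v,\eta_v\geq 1$ and the terms $O_v(1)$ depend only on $d$ and the place of $\QQ$ under $v$. They equal $1$ and $0$, respectively, for all but finitely many places.

The coefficient of $z^{d-j}$ in $f$ is a fixed form of degree $j$ in the $c_i$, with rational coefficients. So the roots of $f$ have absolute value at most $\beta_vX_v$, for a suitable $\beta_v$. Consequently $|f(z)|_v\leq(\tau_v\max\{|z|_v,\beta_vX_v\})^d$ for all $z$, and
\begin{equation}\label{eq:escape}
|f(z)|_v\geq(|z|_v/\tau_v)^d\qquad\text{when }|z|_v>\tau_v\beta_vX_v.
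\end{equation}
The ratio $\max\{1,|f(z)|_v\}/\max\{1,|z|_v\}^d$ thus lies between $(\tau_v\beta_vX_v)^{-d}$ and $(\tau_v\beta_vX_v)^d$, and so
\begin{equation}\label{eq:polyR}
\log R_v\leq 2d\log X_v+O_v(1).
\end{equation}

Let $G_v(z)=\lim_kd^{-k}\log\max\{1,|f^k(z)|_v\}\geq 0$, so that $\hf=\sum_vn_vG_v$ on $K$. If $|z|_v>\tau_v^2\beta_vX_v$, then~\eqref{eq:escape} gives $|f(z)|_v/\tau_v^2\geq(|z|_v/\tau_v^2)^d$. By induction,
\begin{equation}\label{eq:green}
G_v(z)\geq\log|z|_v-2\log\tau_v\qquad\text{when }|z|_v>\tau_v^2\beta_vX_v.
\end{equation}
The critical values $f(c_i)$ are fixed forms of degree $d$ in $c_1,\ldots,c_{d-1}$. If they all vanish, then $f$ has only one distinct root, so $f(z)=z^d$ and every $c_i$ is zero. By the Nullstellensatz,
\[\max_i|f(c_i)|_v\geq\eta_v^{-1}\max_i|c_i|_v^d\]
for a suitable $\eta_v$. If $X_v^{d-1}>\tau_v^2\beta_v\eta_v$, then~\eqref{eq:green} applies to the largest critical value $f(c_i)$, and it gives $G_v(c_i)\geq\log X_v-O_v(1)$. Otherwise $\log X_v=O_v(1)$. In either case,
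\[\log X_v\leq\sum_{i=1}^{d-1}G_v(c_i)+O_v(1).\]
Insert this in~\eqref{eq:polyR}, sum over all places, and use $\hf(c_i)\leq\hf(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}(1)]
Every polynomial of degree $d$ is conjugate over $\Qbar$ to one as in Lemma~\ref{lem:poly}. For $n\geq 9$ and $d\geq 2$ we have $d^n/n\geq d^9/9\geq 28d(d-1)$. Hence
\[\frac{d^n}{n}\hf(c)-10\big(\Delta(f)+\log 4d\big)\geq 8d(d-1)\hf(c)-O_d(1).\]
This is positive once $\hf(c)$ is large in terms of $d$, and then~\eqref{eq:threshold} holds.
\end{proof}

\subsection{Quadratic maps}

\begin{proof}[Proof of Theorem~\ref{th:explicit}(2)]
Let $f(z)=(z^2+az)/(bz+1)$, where $q=1-ab\neq 0$, and use the lift
\[F(x,y)=\big(x(x+ay),\ y(y+bx)\big).\]
Put $Y_v=\max\{1,|a|_v,|b|_v\}$, so that $H=h([1:a:b])=\sum_vn_v\log Y_v$. We have
\[b^2yF_1+(qy-bx)F_2=qy^3,\]
together with the identity obtained by exchanging $(x,a,F_1)$ and $(y,b,F_2)$. At a finite place, then, $\mu_v^+\leq Y_v$ and $\mu_v^-\geq|q|_v/Y_v^2$.

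At an infinite place, the Cauchy--Schwarz inequality gives $\mu_v^+\leq\sqrt{2}Y_v$. If $(x,y)$ has norm 1 and, say, $|y|_v\geq|x|_v$, then the identity shows that
\[\tfrac12|q|_v\leq|qy^2|_v\leq 4Y_v^2\|F(x,y)\|_v.\]
So $\mu_v^-\geq|q|_v/(8Y_v^2)$. Summing over all places, and using $H\geq 50$, we get
\[\Delta(f)+\log 8\leq 3H+\log(64\sqrt{2})\leq 3.1H.\]

On the other hand, $\hcrit(f)\geq H/2048-0.012$ by~\cite[Theorem~5]{ingram}, and this is at least $H/4096$ when $H\geq 50$. There are two critical points, so $\hf(c)\geq H/8192$. Thus~\eqref{eq:threshold} holds whenever $2^n>31\cdot 8192\,n$, which is the case for all $n\geq 23$.
\end{proof}

\end{document}
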